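\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Sharp and Scale-by-Scale Rate-Distortion Bounds for Entropic Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the value of entropic optimal transport between a standard normal vector and any square-integrable random vector lies between $1/2$ and $1$ times a truncated integral of the Lagrangian rate-distortion function. Both constants are optimal, and a refined lower bound is an equality for all Gaussian laws at all regularization levels. The equivalence also holds before integration: the mutual information of the optimal coupling lies between $1/2$ and $1$ times that of an additive Gaussian channel. As consequences, we determine the entropic bias up to a factor of two in every dimension, and show that the best constant in Dudley's inequality for Euclidean coverings is $2\sqrt2$.
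\end{abstract}

\section{Introduction}
How strongly a random vector $Z\sim\mu$ can be correlated with a standard normal vector $Y\sim\gamma$ depends on how hard $Z$ is to compress. Let ${\sf w}(R)$ be the largest value of $\E\ip YZ$ over couplings with $I(Y;Z)\le R$, and let ${\sf f}(\beta)$ be the largest value of $\E\ip YZ-\beta I(Y;Z)$. Extending the case $R=\infty$ from \cite{liu25}, Liu \cite{liu26} proved that
\begin{align}
{\sf w}(R)\asymp\int_0^\infty\sqrt{R\wedge i_\mu(\sigma)}\,d\sigma,
\label{e_liu}
\end{align}
where $i_\mu$ is a variant of the rate-distortion function $r_\mu$. He also gave an equivalent form for ${\sf f}(\beta)$ that is additive over product measures. The constants are inherited from the majorizing measure theorem and from Dudley's inequality, and are not specified.

We strengthen this result in two ways. First, we find the optimal constants in the additive form. With $\psi_\mu(\alpha):=\inf_\sigma\{r_\mu(\sigma)+\sigma^2/(2\alpha^2)\}$,
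\begin{align}
\frac12\int_\beta^\infty\psi_\mu(\alpha)\,d\alpha
\le{\sf f}(\beta)\le\int_\beta^\infty\psi_\mu(\alpha)\,d\alpha .
\label{e_i1}
\end{align}
Second, we remove the integral. The information ${\sf R}(\beta)$ of the optimal coupling, which is the slope of $-{\sf f}$ at $\beta$, satisfies
\begin{align}
\tfrac12 I(Z;Z+\beta G)\le{\sf R}(\beta)\le I(Z;Z+\beta G)
\label{e_i2}
\end{align}
for every $\beta>0$, where $G\sim\gamma$ is independent of $Z$. These constants are optimal too. Estimates of ${\sf f}$ up to constants do not determine the order of the bias ${\sf f}(0)-{\sf f}(\beta)$ for small $\beta$, whereas \eqref{e_i2} does.

For the square-root form \eqref{e_liu} we obtain the optimal upper constant, and a lower bound that is asymptotically exact as $R\downarrow0$. We do not determine the best lower constant of that form at $R=\infty$. In terms of $r_\mu$, we show that it lies between $1$ and $2/\sqrt\pi\approx1.13$.

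The lower bound in \eqref{e_i1} is proved by describing $Z$ at finer and finer resolutions and measuring how much ${\sf f}$ drops at each step. The bounds in \eqref{e_i2} use the strong log-concavity of the law of $Y$ given $Z$. Neither argument needs lifting or the majorizing measure theorem.

\emph{Related work.} An analytic proof of the majorizing measure theorem, asked for in \cite{liu26}, was given by Zadik \cite{zadik}. For $\mu$ on a finite set $T$, he showed that $\E\max_{t\in T}\ip Yt$ is at least half the integrated minimum mean-square error (MMSE), and hence at least $\frac12\int\sqrt{i_\mu}$. The left side of \eqref{e_i2} is a scale-by-scale version of his first inequality, and Theorem~\ref{thm3} raises $1/2$ to $1/\sqrt2$ in the second. The shift of $Y$ in Lemma~\ref{lem_gain} is modeled on the area identities of \cite{zadik,pz1}. Decompositions by penalized minimization appear in \cite{vh}, and entropy-efficient decompositions of measures in \cite{eldan}. Other recent work treats non-Gaussian processes \cite{pz2,lz,hww} and soft maxima \cite{cr}. The asymptotics of the bias and of the entropy of the optimal plan as $\beta\downarrow0$ are studied, for more general marginals and in fixed dimension, in \cite{cpt,en,ms}.

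\section{Preliminaries}
\emph{Notation.} Throughout, $\gamma=\mathcal N(0,I_n)$, $\mu$ is a probability measure on $\mathbb R^n$ with finite second moments, and $Z\sim\mu$. The norm is Euclidean, logarithms are natural, $\wedge$ is the minimum, and $W_2$ is the quadratic Wasserstein distance. We write $\Var(\mu):=\E\|Z-\E Z\|^2$ and $\mmse(Z|U):=\E\|Z-\E[Z|U]\|^2$. Basic facts of information theory \cite{ct} are used freely.

\subsection{Transport with an Information Constraint or Penalty}
For $R\in[0,\infty]$ and $\beta\ge0$, set
\begin{align*}
{\sf w}(\gamma,\mu,R)&:=\sup\{\E\ip YZ\colon I(Y;Z)\le R\},\\
{\sf f}(\gamma,\mu,\beta)&:=\sup_{R<\infty}\{{\sf w}(\gamma,\mu,R)-\beta R\},
\end{align*}
where the first supremum is over couplings of $Y\sim\gamma$ and $Z\sim\mu$. The same definitions apply to other first marginals, and we omit arguments that are clear. Replacing $Y$ by $\rho Y+\sqrt{1-\rho^2}G$ with $\rho\uparrow1$ shows that
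\begin{align*}
{\sf w}(\infty)=\lim_{R\to\infty}{\sf w}(R)={\sf f}(0)=\lim_{\beta\downarrow0}{\sf f}(\beta).
\end{align*}
Since $\E\|\E[Y|Z]\|^2\le2I(Y;Z)$, we have ${\sf w}(R)^2\le2R\Var(\mu)$ and $0\le{\sf f}(\beta)\le\Var(\mu)/(2\beta)$.

For $\beta>0$, compactness and strict convexity give a unique coupling attaining ${\sf f}(\beta)$. Denote its mutual information by ${\sf R}(\beta)$. Then $-{\sf R}(\beta)$ is a subgradient of the convex function ${\sf f}$, so ${\sf R}$ is nonincreasing and
\begin{align}
{\sf f}(\beta)=\int_\beta^\infty{\sf R}(\alpha)\,d\alpha .
\label{e_f}
\end{align}
As ${\sf w}$ is concave and nondecreasing, ${\sf w}(R)=\inf_{\beta\ge0}\{{\sf f}(\beta)+\beta R\}$ for $0<R<\infty$. Every nonincreasing $u\ge0$ that tends to $0$ at infinity satisfies
\begin{align}
\inf_{\beta\ge0}\Big\{\beta R+\int_\beta^\infty u(\alpha)\,d\alpha\Big\}=\int_0^\infty R\wedge u(\alpha)\,d\alpha .
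\label{e_leg}
\end{align}
In particular,
\begin{align}
{\sf w}(R)=\int_0^\infty R\wedge{\sf R}(\alpha)\,d\alpha .
\label{e_w}
\end{align}

\subsection{Rate-Distortion Functions and the Gaussian Channel}
\begin{definition}
For $\sigma,\alpha>0$, let
\begin{align*}
r_\mu(\sigma)&:=\inf\{I(U;Z)\colon\mmse(Z|U)\le\sigma^2\},\\
i_\mu(\sigma)&:=\inf\{I(Z;Z')\colon Z'\sim\mu,\ \E\|Z-Z'\|^2\le\sigma^2\},\\
\psi_\mu(\alpha)&:=\inf_U\Big\{I(U;Z)+\frac{\mmse(Z|U)}{2\alpha^2}\Big\},\\
g_\mu(\alpha)&:=I(Z;Z+\alpha G),
\end{align*}
where $U$ ranges over all random variables jointly distributed with $Z$, and $G\sim\gamma$ is independent of $Z$.
\end{definition}
The functions $r_\mu$ and $i_\mu$ are those of \cite{liu26}, with reproduction alphabet $\mathbb R^n$. Taking $Z,Z'$ conditionally i.i.d.\ given $U$ yields
\begin{align}
i_\mu(\sqrt2\sigma)\le r_\mu(\sigma).
\label{e_ir}
\end{align}
From $g_\mu(\alpha)\le I(U;Z)+I(Z;Z+\alpha G|U)$ and the Gaussian capacity bound we get
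\begin{align}
g_\mu(\alpha)\le\psi_\mu(\alpha)\le\Var(\mu)/(2\alpha^2).
\label{e_gpsi}
\end{align}
Both $g_\mu$ and $\psi_\mu$ are nonincreasing in $\alpha$. They are concave in $\alpha^{-2}$, and therefore continuous. Finally, let $d_\mu(R):=\inf\{\sqrt{\mmse(Z|U)}\colon I(U;Z)\le R\}$. By Fubini's theorem,
\begin{align}
\int_0^\infty\sqrt{R\wedge r_\mu(\sigma)}\,d\sigma=\int_0^{\sqrt R}d_\mu(x^2)\,dx .
\label{e_layer}
\end{align}

\subsection{Approximation by Finite Supports}\label{sec_approx}
Let $(Z,Z')$ be a $W_2$-optimal coupling of $\mu$ and $\mu'$. Any $Y$ or $U$ coupled with $Z$ can be coupled with $Z'$ through a Markov chain, with no increase in information. Hence, as functions of $\mu$,
\begin{align*}
{\sf w}(R),\quad{\sf f}(\beta),\quad d_\mu(R),\quad\sqrt{\psi_\mu(\alpha)}
\end{align*}
are $W_2$-Lipschitz, with constants $\sqrt n$, $\sqrt n$, $1$ and $1/(\sqrt2\alpha)$. The quantity $g_\mu(\alpha)$ is also $W_2$-continuous. It is lower semicontinuous as a mutual information, and upper semicontinuous because it equals $\E\|Z\|^2/(2\alpha^2)-D(P_{Z+\alpha G}\|P_{\alpha G})$. We will use these facts together with the density of finitely supported measures.

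\section{Main Results}\label{sec_main}
For $\beta\ge0$ and $\alpha>0$, put
\begin{align*}
k_\beta(\alpha):=\frac{4\alpha^3}{(\beta^2+4\alpha^2)^{3/2}},\quad
b_\beta(\alpha):=\frac{\sqrt{\beta^2+4\alpha^2}-\beta}2 .
\end{align*}
Thus $k_0=1/2$, and $b=b_\beta(\alpha)$ solves $b(b+\beta)=\alpha^2$. Differentiation in $a$ verifies that
\begin{align}
b_\beta(a)=\int_0^\infty\Big(1\wedge\frac{a^2}{\alpha^2}\Big)k_\beta(\alpha)\,d\alpha .
\label{e_kernel}
\end{align}
Optimality of a constant always refers to validity for all $n$ and $\mu$.

\begin{theorem}\label{thm1}
For every $\beta\ge0$,
\begin{align}
\int_0^\infty k_\beta(\alpha)\psi_\mu(\alpha)\,d\alpha
\le{\sf f}(\beta)\le\int_\beta^\infty\psi_\mu(\alpha)\,d\alpha,
\label{e_t1}
\end{align}
with equality on the left whenever $\mu$ is Gaussian. Consequently \eqref{e_i1} holds, and for every $R\in(0,\infty]$,
\begin{align}
\int_0^\infty R\wedge\frac{\psi_\mu(\alpha)}2\,d\alpha
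\le{\sf w}(R)\le\int_0^\infty R\wedge\psi_\mu(\alpha)\,d\alpha .
\label{e_t1w}
\end{align}
The constants $1/2$ and $1$ in \eqref{e_i1} and \eqref{e_t1w} are optimal, already at $\beta=0$ and $R=\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\beta>0$,
\begin{align}
\tfrac12g_\mu(\beta)&\le{\sf R}(\beta)\le g_\mu(\beta),\label{e_t2}\\
\tfrac13\psi_\mu(\beta)&\le{\sf R}(\beta)\le\psi_\mu(\beta).\label{e_t2b}
\end{align}
Both constants in \eqref{e_t2} are optimal.
\end{theorem}

By \eqref{e_f}, the entropic bias therefore satisfies
\begin{align*}
\frac12\int_0^\beta g_\mu(\alpha)\,d\alpha\le{\sf f}(0)-{\sf f}(\beta)\le\int_0^\beta g_\mu(\alpha)\,d\alpha,
\end{align*}
and it is within a factor of three of $\int_0^\beta\psi_\mu$.

\begin{theorem}\label{thm3}
For every $R\in(0,\infty]$, with integrals over $\sigma\in(0,\infty)$,
\begin{align}
\int\sqrt{(2R)\wedge r_\mu}&\le{\sf w}(R)\le2\sqrt2\int\sqrt{R\wedge r_\mu},\label{e_t3r}\\
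\int\sqrt{R\wedge(i_\mu/2)}&\le{\sf w}(R)\le2\int\sqrt{R\wedge i_\mu}.\label{e_t3i}
\end{align}
The constants $2\sqrt2$ and $2$ are optimal, already at $R=\infty$. Neither lower bound remains valid for all $R$ when multiplied by a constant larger than $1$.
\end{theorem}

For a finite $T\subset\mathbb R^n$, let $N(T,\sigma)$ be the least number of closed balls of radius $\sigma$, with arbitrary centers, that cover $T$. Any $\mu$ on $T$ has $r_\mu(\sigma)\le\ln N(T,\sigma)$. Applying \eqref{e_t3r} to the law of the maximizer of $\ip Yt$ gives Dudley's inequality \cite{dudley} in the form
\begin{align}
\E\max_{t\in T}\ip Yt\le2\sqrt2\int_0^\infty\sqrt{\ln N(T,\sigma)}\,d\sigma .
\label{e_dud}
\end{align}
The proof of Theorem~\ref{thm3} shows that $2\sqrt2$ is optimal here as well.

\emph{The Gaussian example.} Let $n=1$ and $\mu=\mathcal N(0,a^2)$. Then $r_\mu(\sigma)=\max\{\ln(a/\sigma),0\}$, so
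\begin{align*}
\psi_\mu(\alpha)=\int_0^a\Big(1\wedge\frac{t^2}{\alpha^2}\Big)\frac{dt}t .
\end{align*}
By \eqref{e_kernel}, the left side of \eqref{e_t1} is $\int_0^ab_\beta(t)\,dt/t$. A coupling with correlation coefficient $\rho$ has information at least $-\frac12\ln(1-\rho^2)$, with equality if it is jointly Gaussian. Hence ${\sf w}(R)=a\sqrt{1-e^{-2R}}$, ${\sf f}(0)=a$, and for $\beta>0$,
\begin{align*}
{\sf f}(\beta)=\max_{0\le\rho<1}\Big\{a\rho+\frac\beta2\ln(1-\rho^2)\Big\}.
\end{align*}
The maximizer is $\rho=b_\beta(a)/a$, and it equals $\partial{\sf f}/\partial a$. This proves equality on the left of \eqref{e_t1}. Both sides are additive over products and invariant under isometries, so equality holds for every Gaussian $\mu$. In particular, $1/2$ is optimal in Theorem~\ref{thm1}.

In the same example ${\sf R}(\beta)=\frac12\ln(1+b_\beta(a)/\beta)$ and $g_\mu(\beta)=\frac12\ln(1+a^2/\beta^2)$. Their ratio tends to $1/2$ as $\beta\downarrow0$ and to $1$ as $\beta\to\infty$, which is the optimality in Theorem~\ref{thm2}. Since $r_\mu>0$ exactly on $(0,a)$ and $i_\mu>0$ exactly on $(0,\sqrt2a)$, both lower bounds in Theorem~\ref{thm3} are asymptotic to $a\sqrt{2R}$ as $R\downarrow0$, and so is ${\sf w}(R)$. Finally, $\int\sqrt{r_\mu}=a\sqrt\pi/2$, which gives the limit $2/\sqrt\pi$ mentioned in the introduction.

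\section{Proof of Main Results}

\subsection{Proof of Theorem~\ref{thm1}}
We decompose $\mu$ into measures for which every description is expensive.

\begin{definition}
A finitely supported measure $\nu$ is \emph{$\alpha$-stable} if, for $Z\sim\nu$ and every $U$,
\begin{align*}
\E\|\E[Z|U]-\E Z\|^2\le2\alpha^2I(U;Z).
\end{align*}
\end{definition}
Write $\nu_u$ for the law of $Z$ given $U=u$. The key step is a quantitative concavity of ${\sf f}$ at stable measures.

\begin{lemma}\label{lem_gain}
Let $\nu$ be $\alpha$-stable, $Z\sim\nu$, and $\beta>0$. Let $U$ take finitely many values, and put $M:=\E[Z|U]-\E Z$ and $V:=\E\|M\|^2$. Then
\begin{align*}
{\sf f}(\gamma,\nu,\beta)-\E\,{\sf f}(\gamma,\nu_U,\beta)\ge\frac{b_\beta(\alpha)}{2\alpha^2}\,V .
\end{align*}
\end{lemma}
\begin{proof}
Let $Y\sim\gamma$ be independent of $U$. For $\lambda\ge0$, set $X_\lambda:=Y+\lambda M$ and $F(\lambda):={\sf f}(P_{X_\lambda},\nu,\beta)$. For any $Z'\sim\nu$ jointly distributed with $(Y,U)$, write
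\begin{align*}
A:=\E\ip Y{Z'}-\beta I(Y;Z'|U),\qquad p:=\E\ip M{Z'}.
\end{align*}
The chain rule and the Gaussian capacity bound give
\begin{align*}
I(X_\lambda;Z')&\le I(X_\lambda;U)+I(X_\lambda;Z'|U)\\
&\le\lambda^2V/2+I(Y;Z'|U).
\end{align*}
Therefore, for every such $Z'$ and every $\lambda\ge0$,
\begin{align}
F(\lambda)\ge A+\lambda p-\beta\lambda^2V/2 .
\label{e_star}
\end{align}
First take $Z'=Z$, coupled optimally with $Y$ given each value of $U$. Then \eqref{e_star} reads
\begin{align}
F(\lambda)\ge\E\,{\sf f}(\gamma,\nu_U,\beta)+\lambda V-\beta\lambda^2V/2 .
\label{e_Flow}
\end{align}

Next take $Z'$ attaining $F(\lambda)$, with $(Y,U)-X_\lambda-Z'$ a Markov chain. Then $I(X_\lambda;Z')=J+I(Y;Z'|U)$, where $J:=I(U;Z')$, so $F(\lambda)=A+\lambda p-\beta J$. Since $\E M=0$, Cauchy--Schwarz and stability give $p\le\alpha\sqrt{2VJ}$. Apply \eqref{e_star} to this $Z'$ at the point $\theta\lambda$, where $0\le\theta<1$:
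\begin{align}
&F(\lambda)-F(\theta\lambda)\nonumber\\
&\quad\le\beta\theta^2\lambda^2V/2+(1-\theta)\lambda\alpha\sqrt{2VJ}-\beta J\nonumber\\
&\quad\le\frac{\lambda^2V}2\Big(\beta\theta^2+\frac{\alpha^2(1-\theta)^2}\beta\Big).
\label{e_rec}
\end{align}
Let $b:=b_\beta(\alpha)$ and $\theta:=b/(b+\beta)$. Because $\alpha^2=b(b+\beta)$, the last parenthesis equals $b(1-\theta^2)$. Sum \eqref{e_rec} over the points $\lambda,\theta\lambda,\theta^2\lambda,\dots$. The case $\theta=0$ of \eqref{e_rec} shows that $\limsup_{\lambda\downarrow0}F(\lambda)\le F(0)$, so we obtain
\begin{align*}
F(\lambda)\le F(0)+b\lambda^2V/2 .
\end{align*}
Compare this with \eqref{e_Flow} at $\lambda=1/(b+\beta)$. The difference in the lemma is at least $V/(2(b+\beta))=bV/(2\alpha^2)$.
\end{proof}

\begin{lemma}\label{lem_split}
For every finitely supported $\nu$ and $\alpha>0$, there is a finite-valued $U$ such that every $\nu_u$ is $\alpha$-stable and
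$\E\|\E[Z|U]-\E Z\|^2\ge2\alpha^2I(U;Z)$.
\end{lemma}
\begin{proof}
The objective defining $\psi_\nu(\alpha)$ equals $H(\nu)+\E\,\Phi(\nu_U)$, where $H$ is Shannon entropy and $\Phi:=\Var/(2\alpha^2)-H$. The function $\Phi$ is continuous on the simplex of measures on the support of $\nu$, so the convex hull of its graph is compact. Hence the infimum is attained by a finite-valued $U$, all of whose values have positive probability. Comparison with a constant $U$ gives the inequality. If some $\nu_u$ were not $\alpha$-stable, revealing a violating variable on the event $\{U=u\}$ would strictly decrease the objective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We begin with the left side of \eqref{e_t1}. By Section~\ref{sec_approx} and Fatou's lemma, we may assume that $\mu$ has finite support $T$ and that $\beta>0$. By Pinsker's inequality, $\mu$ is $\alpha_0$-stable for any $\alpha_0>\operatorname{diam}T$.

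Fix $q\in(0,1)$ and let $\alpha_j:=q^j\alpha_0$. Construct $U_1,U_2,\dots$ successively: given $U^{j-1}=(U_1,\dots,U_{j-1})$, obtain $U_j$ by applying Lemma~\ref{lem_split} with parameter $\alpha_j$ to the conditional law of $Z$. Put
\begin{align*}
J_j&:=I(U_j;Z|U^{j-1}),\\
V_j&:=\E\|\E[Z|U^j]-\E[Z|U^{j-1}]\|^2 .
\end{align*}
The laws of $Z$ given $U^{j-1}$ are $\alpha_{j-1}$-stable, so
\begin{align}
2\alpha_j^2J_j\le V_j\le2\alpha_{j-1}^2J_j .
\label{e_VJ}
\end{align}
Apply Lemma~\ref{lem_gain} at each step and add. As ${\sf f}\ge0$, the left side of \eqref{e_VJ} yields
\begin{align}
{\sf f}(\gamma,\mu,\beta)\ge q^2\sum_{j\ge1}b_\beta(\alpha_{j-1})J_j .
\label{e_sum}
\end{align}

Stability, tested with $U=Z$, gives $\mmse(Z|U^l)\le2\alpha_l^2\ln|T|\to0$. Thus $\mmse(Z|U^l)=\sum_{j>l}V_j$, while $I(U^l;Z)=\sum_{j\le l}J_j$. Given $\alpha>0$, let $l\ge0$ be the least index with $\alpha_l\le\alpha$. Using $U^l$ in the definition of $\psi_\mu$, and then the right side of \eqref{e_VJ}, we find
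\begin{align*}
\psi_\mu(\alpha)\le\sum_{j\ge1}\Big(1\wedge\frac{\alpha_{j-1}^2}{\alpha^2}\Big)J_j .
\end{align*}
Integrate against $k_\beta$. By \eqref{e_kernel} and \eqref{e_sum}, $q^2\int k_\beta\psi_\mu\le{\sf f}(\beta)$. Now let $q\uparrow1$.

The right side of \eqref{e_t1} follows from \eqref{e_f} and \eqref{e_t2b}, which is proved independently below.

To deduce \eqref{e_i1}, note that with $S:=\sqrt{\beta^2+4a^2}\ge2a$,
\begin{align*}
\int_0^ak_\beta=\frac14\Big(S+\frac{\beta^2}S-2\beta\Big)\ge\frac12\max\{a-\beta,0\}.
\end{align*}
Being nonincreasing, $\psi_\mu$ is a nonnegative mixture of indicators of intervals $(0,a)$. Hence $\int k_\beta\psi_\mu\ge\frac12\int_\beta^\infty\psi_\mu$. Then \eqref{e_t1w} follows from \eqref{e_i1} and \eqref{e_leg}. The claims about Gaussian $\mu$ and the constant $1/2$ were verified in Section~\ref{sec_main}. The optimality of the constant $1$ is shown in Section~\ref{sec_p3}.
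\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
\begin{proof}
Assume first that $\mu$ has finite support. Replacing $Z$ by $Z/\beta$, we may take $\beta=1$.

\emph{The optimal coupling.} For a real function $c$ on the support of $\mu$, let
\begin{align*}
\Lambda(y):=\ln\sum_z\mu(z)e^{\ip yz-c(z)} .
\end{align*}
The functional $\int\Lambda\,d\gamma+\int c\,d\mu$ is smooth in $c$, invariant under adding constants, and coercive modulo constants. Choose a minimizer. The first-order condition says that
\begin{align*}
\pi(dy,z):=e^{\ip yz-c(z)-\Lambda(y)}\gamma(dy)\mu(z)
\end{align*}
is a coupling of $\gamma$ and $\mu$. Under any coupling $P$, the objective $\E\ip YZ-I(Y;Z)$ equals $\int\Lambda\,d\gamma+\int c\,d\mu-D(P\|\pi)$. So $\pi$ is optimal.

Let $(Y,Z)\sim\pi$, and let $C(y):=\nabla^2\Lambda(y)$, which is the covariance matrix of $Z$ given $Y=y$. Given $Z=z$, the density of $Y$ is proportional to
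\begin{align}
\exp\big(\ip yz-\Lambda(y)-\|y\|^2/2\big).
\label{e_cond}
\end{align}
The Hessian of its negative logarithm is $I_n+C(y)$, whatever the value of $z$.

\emph{Lower bounds.} Apply Lemma~\ref{lem_lc}(a) to \eqref{e_cond} and average over $z$. Since $Y\sim\gamma$,
\begin{align*}
\E\ln\det(I_n+C(Y))\le2\big(h(Y)-h(Y|Z)\big)=2{\sf R}(1).
\end{align*}
Let $U:=(Y,Z+G)$, with $G\sim\gamma$ independent of $(Y,Z)$. The Gaussian law maximizes entropy for a given covariance, so
\begin{align*}
I(Z;Z+G|Y)\le\tfrac12\E\ln\det(I_n+C(Y)).
\end{align*}
Linear estimation given $Y$, together with $x/(1+x)\le\ln(1+x)$, gives
\begin{align*}
\mmse(Z|U)&\le\E\tr\big[C(Y)(I_n+C(Y))^{-1}\big]\\
&\le\E\ln\det(I_n+C(Y)).
\end{align*}
Undoing the scaling, we have shown that $U=(Y,Z+\beta G)$ satisfies
\begin{align}
I(U;Z)\le2{\sf R}(\beta),\quad\mmse(Z|U)\le2\beta^2{\sf R}(\beta).
\label{e_U}
\end{align}
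Hence $g_\mu(\beta)\le2{\sf R}(\beta)$ and $\psi_\mu(\beta)\le3{\sf R}(\beta)$.

\emph{Upper bounds.} Again let $\beta=1$. We gradually exchange a noisy observation of $Z$ for one of $Y$. The comparison is in the spirit of the entropic Kneser--Poulsen inequality of \cite{al}. Let $G,G'\sim\gamma$ be independent of each other and of $(Y,Z)$. Set $Y_t:=\sqrt t\,Y+G'$, $Z_s:=\sqrt s\,Z+G$, and $K(t,s):=I(Z;Y_t,Z_s)$. By the chain rule,
\begin{align*}
K(t,s)&=I(Z;Y_t)+I(Z;Z_s|Y_t)\\
&=I(Z;Z_s)+I(Y;Y_t|Z_s)-I(Y;Y_t|Z_s,Z).
\end{align*}
Let $m_t(x,z):=\E[Y|Y_t=x,Z=z]$. Lemma~\ref{lem_immse} and the orthogonality of conditional expectations give
\begin{align*}
2\partial_sK&=\mmse(Z|Y_t,Z_s),\\
2\partial_tK&=\mmse(Y|Y_t,Z_s)-\mmse(Y|Y_t,Z_s,Z)\\
&=\mmse\big(m_t(Y_t,Z)\,\big|\,Y_t,Z_s\big).
\end{align*}
By \eqref{e_cond}, $m_t(x,z)$ is the mean of the density proportional to
\begin{align*}
\exp\big(\ip y{z+\sqrt t\,x}-\Lambda(y)-(1+t)\|y\|^2/2\big).
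\end{align*}
This defines $m_t(x,z)$ for all $z\in\mathbb R^n$. Its Jacobian in $z$ is the covariance matrix of this density, which is at most $I_n/(1+t)$ by Lemma~\ref{lem_lc}(b). So $m_t(x,\cdot)$ is $(1+t)^{-1}$-Lipschitz. A variance is half the mean squared distance between two independent copies, and therefore
\begin{align*}
\partial_tK\le(1+t)^{-2}\,\partial_sK .
\end{align*}
Both derivatives are continuous in $(t,s)$, being integrals of bounded continuous conditional variances against continuously varying densities. It follows that $K(t,1/(1+t))$ is nonincreasing in $t$. Thus $I(Z;Y_t)\le K(0,1)=g_\mu(1)$. As $t\to\infty$ we have $Y_t/\sqrt t\to Y$, and lower semicontinuity of mutual information gives ${\sf R}(1)\le g_\mu(1)$. The upper bound in \eqref{e_t2b} follows from \eqref{e_gpsi}.

\emph{General $\mu$.} Integrate \eqref{e_t2} and \eqref{e_t2b} over $[\beta_1,\beta_2]\subset(0,\infty)$ to get bounds on ${\sf f}(\beta_1)-{\sf f}(\beta_2)$. These extend to all $\mu$ by Section~\ref{sec_approx}, \eqref{e_gpsi} and dominated convergence. Since $g_\mu$ and $\psi_\mu$ are continuous, both one-sided derivatives of $-{\sf f}$ at $\beta$ obey the stated bounds. The number ${\sf R}(\beta)$ lies between these derivatives.
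\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}\label{sec_p3}
\begin{proof}
By \eqref{e_ir}, it is enough to prove the lower bound in \eqref{e_t3r} and the upper bound in \eqref{e_t3i}.

For the lower bound, monotone convergence and Section~\ref{sec_approx}, applied to \eqref{e_layer}, let us assume that $R<\infty$ and that $\mu$ has finite support. If ${\sf R}(\beta)\le x$, then \eqref{e_U} gives $d_\mu(2x)\le\beta\sqrt{2x}$. So ${\sf R}(\beta)>x$ for all $\beta<d_\mu(2x)/\sqrt{2x}$. By \eqref{e_w} and \eqref{e_layer},
\begin{align*}
{\sf w}(R)&=\int_0^R\operatorname{Leb}\{\beta\colon{\sf R}(\beta)>x\}\,dx\\
&\ge\int_0^R\frac{d_\mu(2x)}{\sqrt{2x}}\,dx
=\int_0^\infty\sqrt{(2R)\wedge r_\mu(\sigma)}\,d\sigma .
\end{align*}

For the upper bound, combine \eqref{e_w}, \eqref{e_t2}, Lemma~\ref{lem_self} and Lemma~\ref{lem_area}:
\begin{align*}
{\sf w}(R)&\le\int_0^\infty\inf_{\sigma>0}\Big\{R\wedge i_\mu(\sigma)+\frac{\sigma^2}{4\alpha^2}\Big\}d\alpha\\
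&\le2\int_0^\infty\sqrt{R\wedge i_\mu(\sigma)}\,d\sigma .
\end{align*}

It remains to show that the upper constants are optimal. Fix $q\in(0,1)$, an integer $m\ge1$ and $L>0$. Let $N_j:=\lfloor\exp(Lq^{-2j})\rfloor$ and
\begin{align*}
T:=\prod_{j=1}^m\{q^je_1,\dots,q^je_{N_j}\}\subset\prod_{j=1}^m\mathbb R^{N_j},
\end{align*}
where the $e_i$ are standard basis vectors. The maximizer of $\ip Yt$ over $T$ has the uniform law $\mu$. The expected maximum of $N$ independent standard normal variables is asymptotic to $\sqrt{2\ln N}$, so as $L\to\infty$,
\begin{align*}
{\sf w}(\infty)=\E\max_{t\in T}\ip Yt=(1+o(1))\,m\sqrt{2L}.
\end{align*}
Keep the first $l$ blocks of each point and set the others to zero. This gives a cover of radius $\sigma_l:=q^{l+1}/\sqrt{1-q^2}$ with at most $\exp(Lq^{-2l}/(1-q^2))$ centers. For $l=0$ there is one center, and for $l=m$ the cover is valid at every radius. Splitting the integral at $\sigma_m<\dots<\sigma_0$, we get
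\begin{align*}
\int_0^\infty\sqrt{\ln N(T,\sigma)}\,d\sigma\le\sqrt L\Big(\frac m{1+q}+\frac q{1-q^2}\Big).
\end{align*}
Let $L\to\infty$, then $m\to\infty$, then $q\uparrow1$. The ratio of ${\sf w}(\infty)$ to the right side tends to $2\sqrt2$. So $2\sqrt2$ is optimal in \eqref{e_dud} and hence in \eqref{e_t3r}, and $2$ is optimal in \eqref{e_t3i} by \eqref{e_ir}. Lemma~\ref{lem_area} also gives $\int\psi_\mu\le2\sqrt2\int\sqrt{r_\mu}$, so the upper constant $1$ in Theorem~\ref{thm1} is optimal at $\beta=0$.
\end{proof}

\section{Auxiliary Lemmas}
Part (a) below is the inverse logarithmic Sobolev inequality of \cite{aksw}; see also \cite[Theorem~1]{cfg}. Part (b) is the Brascamp--Lieb inequality \cite{bl} for linear functions. Here $h$ denotes differential entropy.

\begin{lemma}\label{lem_lc}
Let $X$ have density $e^{-\varphi}$ on $\mathbb R^n$, where $\varphi$ is smooth and $\nabla^2\varphi\succeq\kappa I_n$ for some $\kappa>0$. Then

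(a) $\E\ln\det\nabla^2\varphi(X)\le n\ln(2\pi e)-2h(X)$;

(b) the covariance matrix of $X$ is at most $I_n/\kappa$.
\end{lemma}

The next statement is the I-MMSE identity \cite{gsv}, applied conditionally on $S$.

\begin{lemma}\label{lem_immse}
If $\E\|X\|^2<\infty$ and $G\sim\gamma$ is independent of $(X,S)$, then
\begin{align*}
I(X;\sqrt tX+G|S)=\frac12\int_0^t\mmse(X|S,\sqrt uX+G)\,du .
\end{align*}
\end{lemma}

The optimal constant for $i_\mu$ needs a sharper bound on $g_\mu$ than \eqref{e_gpsi}.

\begin{lemma}\label{lem_self}
For all $\alpha,\sigma>0$, $g_\mu(\alpha)\le i_\mu(\sigma)+\sigma^2/(4\alpha^2)$.
\end{lemma}
\begin{proof}
By scaling, take $\alpha=1$. Let $Z,Z'\sim\mu$ be coupled with finite information, and let $B$ be an independent standard Brownian motion. Put $X_t:=tZ'+B_t$ and $J:=I(Z';X_1|Z)$. The chain rule gives
\begin{align}
g_\mu(1)\le I(Z;Z')+J .
\label{e_s1}
\end{align}
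Let $\hat Z_t:=\E[Z'|Z,(X_u)_{u\le t}]$ and $G:=X_1-\int_0^1\hat Z_t\,dt$. By the innovations theorem \cite{fkk}, $X_t-\int_0^t\hat Z_u\,du$ is a standard Brownian motion conditionally on $Z$. So $G\sim\gamma$ is independent of $Z$. The endpoint $X_t$ is a sufficient statistic of the path up to time $t$. Hence $I(Z';G|Z)\le J$, and by Lemma~\ref{lem_immse},
\begin{align*}
\E\ip G{Z'}=\int_0^1\E\ip{Z'-\hat Z_t}{Z'}\,dt=2J .
\end{align*}
Writing out the Gaussian likelihood ratio, we have
\begin{align*}
g_\mu(1)=-\E\ln\int e^{\ip G{z-Z}-\|z-Z\|^2/2}\mu(dz).
\end{align*}
Apply the Gibbs inequality $-\ln\int e^F d\mu\le D(Q\|\mu)-\int F\,dQ$ with $Q=P_{Z'|Z,G}$. This yields
\begin{align}
g_\mu(1)&\le I(Z';Z,G)-\E\ip G{Z'}+\tfrac12\E\|Z-Z'\|^2\nonumber\\
&\le I(Z;Z')-J+\tfrac12\E\|Z-Z'\|^2 .
\label{e_s2}
\end{align}
Average \eqref{e_s1} and \eqref{e_s2}, and optimize over the coupling.
\end{proof}

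The last lemma is due to Liu \cite[Lemma~4]{liu26}. We include a proof that allows jumps and zeros.

\begin{lemma}\label{lem_area}
If $y\colon(0,\infty)\to[0,\infty]$ is nonincreasing, then
\begin{align*}
\int_0^\infty\inf_{\sigma>0}\Big\{y(\sigma)^2+\frac{\sigma^2}{\alpha^2}\Big\}d\alpha\le4\int_0^\infty y(\sigma)\,d\sigma .
\end{align*}
\end{lemma}
\begin{proof}
Let $v(\alpha):=\sup\{x>0\colon x<y(\alpha x)\}$, with $\sup\emptyset=0$. Substituting $\sigma=\alpha x$ in the region $\{(\sigma,x)\colon0<x<y(\sigma)\}$ shows that $\int y\,d\sigma=\frac12\int v^2d\alpha$. For $x>v(\alpha)$, the choice $\sigma=\alpha x$ bounds the infimum by $2x^2$. So the infimum is at most $2v(\alpha)^2$.
\end{proof}

\end{document}
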